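\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\balp}{\boldsymbol\alpha}
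\newcommand{\bbet}{\boldsymbol\beta}
\newcommand{\btet}{\boldsymbol\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mmod}[1]{\;(\mathrm{mod}\;#1)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title{Rado's criterion over the primes for sparse polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapman and Chow determined when the equation $a_1h(x_1)+\cdots+a_sh(x_s)=b$ is partition regular over the primes, for $h$ of degree $d$ and $s\ge(1+o(1))d^2$. Suppose that $h$ has $t$ non-constant terms when expanded about some non-zero rational number. We show that their criterion, and their lower bound for the number of monochromatic solutions, hold as soon as $s\ge Ctd$, where $C$ is an absolute constant. In particular, $O(d)$ variables suffice for $d$th powers of shifted primes. The main new ingredient is a mean value estimate in which only a small divisor of each shifted variable has to be smooth.
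\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $a_1,\ldots,a_s$ be non-zero integers. A classical theorem of Rado \cite{Rad} says that $a_1x_1+\cdots+a_sx_s=0$ has a monochromatic solution in every finite colouring of $\N$ exactly when
\begin{equation}\label{rado}
\sum_{i\in I}a_i=0\qquad\text{for some non-empty }I\subseteq\{1,\ldots,s\}.
\end{equation}
L\^e \cite{Le} showed that $\N$ may be replaced by $\cP-1$ or $\cP+1$, where $\cP$ is the set of primes. Chow, Lindqvist and Prendiville \cite{CLP} extended Rado's theorem to $d$th powers of integers, using $(1+o(1))d\log d$ variables. For dense sets of primes, Chow \cite{Chow} solved equations in $d$th powers whose coefficients sum to zero, using $d^2+1$ variables.

This paper concerns the equation
\begin{equation}\label{main}
a_1h(x_1)+\cdots+a_sh(x_s)=b,
\end{equation}
where $b\in\Z$ and $h\in\Z[x]$ has degree $d\ge2$. It is \emph{partition regular over the primes} if it has a non-constant monochromatic solution in every finite colouring of $\cP$. A polynomial is \emph{intersective of the second kind} if, modulo every positive integer, it has a zero which is a unit. Building on their work over the integers \cite{CC1}, Chapman and Chow \cite[Theorem 1.1]{CC} proved that partition regularity of \eqref{main} over the primes is equivalent to the following condition, provided that $s\ge s_0(d)$.
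\begin{itemize}
\item[(R)] Condition \eqref{rado} holds, and $b=(a_1+\cdots+a_s)m$ for some $m\in\Z$ such that $h-m$ is intersective of the second kind.
\end{itemize}
Their threshold comes from Hua's lemma and Vinogradov's mean value theorem. It satisfies $s_0(2)=5$, $s_0(3)\le9$ and
\[
s_0(d)\le d^2-d+2\lfloor\sqrt{2d+2}\rfloor+1\qquad(d\ge4).
\]
In Waring's problem, by contrast, Chow and Dietmann \cite{CD} have recently shown that $O(d)$ variables suffice, and Davidson \cite{Dav} has obtained the bound $6.873d$.

We prove a bound of this strength for \eqref{main} when $h$ has few terms. Define
\[
t(h)=\min_{\xi\in\mathbb Q\setminus\{0\}}\#\{1\le j\le d: h^{(j)}(\xi)\ne0\}.
\]

\begin{thm}\label{thmPR}
There is an absolute constant $C$ with the following property. Let $h\in\Z[x]$ have degree $d\ge2$, and let
\[
s\ge C\,t(h)\,d.
\]
Let $a_1,\ldots,a_s$ be non-zero integers and let $b\in\Z$. Then \eqref{main} is partition regular over the primes if and only if \textup{(R)} holds.
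\end{thm}

The number of variables is thus linear in $d$ when $t(h)$ is bounded, and it is $o(d^2)$ whenever $t(h)=o(d)$. The latter case includes $(x+1)^d+g(x)$ and $(x-1)^{d-e}g(x)$, where $g$ is any integer polynomial of degree $e=o(d)$. Taking $h(x)=g(x\pm1)$ gives a non-linear form of L\^e's theorem.

\begin{cor}
Let $g\in\Z[x]$ have degree $d\ge2$ and $t$ non-zero coefficients, with $g(0)=0$, and let $s\ge Ctd$. Then $a_1g(x_1)+\cdots+a_sg(x_s)=0$ has a non-constant monochromatic solution in every finite colouring of $\cP-1$ if and only if \eqref{rado} holds. The same is true of $\cP+1$.
\end{cor}

We also obtain as many monochromatic solutions as \cite[Theorem 1.4]{CC} does. Write $\cP_X=\cP\cap[1,X]$.

\begin{thm}\label{thmCount}
In the setting of Theorem \ref{thmPR}, suppose that \textup{(R)} holds, and let $r\in\N$. Then there is $c>0$, depending only on $r$ and the equation, such that the following holds for all large $X$. In every $r$-colouring of $\cP_X$, some colour class contains at least
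\[
cX^{s-d}(\log X)^{-s}
\]
solutions of \eqref{main} with $x_1,\ldots,x_s$ distinct.
\end{thm}

\begin{remark}
For bounded $t(h)$ the order of magnitude in Theorem \ref{thmPR} is the least that one expects, since $X^{s-d}\to0$ when $s<d$. One would like to have $s=O(d)$ for every $h$, and also in the density half of \cite[Theorem 1.1]{CC}. We prove neither. Our argument works inside a set of primes of small positive relative density, which a dense set may avoid. It needs $\xi\ne0$ because it uses divisors of $p-\xi$; note that $t(x^d)=d$. The constant $C$ is effective but large, so we improve on \cite{CC} only when $t(h)/d$ is sufficiently small.
\end{remark}

\subsection*{Methods}
The known mean value estimates with $O(d)$ variables apply to smooth numbers. To use them as they stand, we would need primes $p$ with $p-\xi$ smooth in every polynomial Bohr set. The preprint \cite{OAI} announces the Poisson--Dirichlet law for $p-1$, but we know of no version for Bohr sets. We ask instead that $p-\xi$ have a smooth \emph{divisor} $y$ between $X^{1/10}$ and $X^{1/5}$. Such primes can be found in Bohr sets by means of the Bombieri--Vinogradov theorem of Shao and Ter\"av\"ainen \cite{ST}.

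The cofactor $m=(p-\xi)/y$ is then large and has no structure. Our main task is to show that this costs only a constant factor in the number of variables. If the Weyl sum over the products $my$ is large at $\alpha$, then for many $m$ the number $\alpha m^d$ lies close to a small set that does not depend on $m$. An interpolation identity shows that $41$ neighbouring values of $m$ almost determine $\alpha$, whatever the degree.

The size of the small set is controlled by a mean value estimate for a system of $t$ monomials over smooth numbers. Wooley \cite{Woo} proved such estimates with a number of variables of order $td\log d$. We remove the logarithm by the method of `factors and fibres', which is due to Chow and Dietmann \cite{CD}, arranged as a recursion for moments as in \cite[\S4]{Dav}. The combinatorial part of the proof follows \cite{CC}. It uses Green's transference principle \cite{Gre}, the double $W$-trick of \cite{CC1}, and Prendiville's cleaving argument \cite{Pre21}.

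\subsection*{Organisation}
In \S\ref{secPre} we reduce the main theorems to three statements: a mean value estimate, a bound for Bohr sets, and a counting result. The third is deduced from the first two in \S\ref{secW} and \S\ref{secTr}. The mean value estimate is proved in \S\S\ref{secFib}--\ref{secLift}, and the bound for Bohr sets in \S\ref{secBohr}.

\subsection*{Notation}
The letter $p$ denotes a prime. We write $[X]=\N\cap[1,X]$, $\T=\R/\Z$, $e(x)=e^{2\pi ix}$ and $\hat f(\alpha)=\sum_nf(n)e(\alpha n)$. The distance from $\bbet\in\R^K$ to $\Z^K$ in the supremum norm is $\|\bbet\|$. The parameter $X$ is always large in terms of the fixed data, and $L=\log X$. For $\cC\subseteq\cP_X$ we put
\[
\dens(\cC)=X^{-1}\sum_{p\in\cC}\log p.
\]
Statements involving $\eps$ hold for every $\eps>0$. Implied constants may depend on the equation, on $\eps$ and on the order of any moment under consideration. The one exception is that when a number of variables or of steps is said to be $O(td)$ or $O(d)$, the constant is absolute.

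\section{Preliminaries}\label{secPre}

\subsection{Necessary conditions and first reductions}

Condition (R) is necessary for partition regularity over the primes for every $s$, by \cite[Corollary 2.4]{CC}. So Theorem \ref{thmPR} follows from Theorem \ref{thmCount}, and we assume (R) from now on.

Replacing $h$ by $\pm(h-m)$ does not change $t(h)$. We may therefore suppose that $b=0$, that $h$ is intersective of the second kind, and that its leading coefficient $h_0$ is positive. If $d<256$ then $s_0(d)\le256d$, and Theorem \ref{thmCount} is contained in \cite[Theorem 1.4]{CC}. We thus assume that $d\ge256$.

Put $t=t(h)$, and let the minimum defining it be attained at $\xi=v/u$, where $u\in\N$ and $v\in\Z\setminus\{0\}$. There are exponents $1\le k_1<\cdots<k_t=d$ and non-zero integers $c_0,\ldots,c_t$ such that
\begin{equation}\label{sparse}
c_0\bigl(h(x)-h(\xi)\bigr)=c_1(ux-v)^{k_1}+\cdots+c_t(ux-v)^{k_t}.
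\end{equation}
For each $p$ we fix a zero $z_p\in\Z_p^\times$ of $h$. For $D\in\N$, let $r_D$ be an integer with $r_D\equiv z_p\mmod{D\Z_p}$ for all $p$. Then $(r_D,D)=1$.

\subsection{Useful ingredients}

The first result that we quote is the form of Weyl's inequality which follows from Vinogradov's mean value theorem \cite{BDG}.

\begin{lemma}[{\cite[Theorem 5]{Bou}}]\label{weyl}
Let $k\ge3$ and $2\le j\le k$. If $|\alpha_j-a/q|\le q^{-2}$ and $(a,q)=1$, then
\[
\sum_{z\le Z}e(\alpha_1z+\cdots+\alpha_kz^k)\ll_{k,\eps}Z^{1+\eps}\bigl(q^{-1}+Z^{-1}+qZ^{-j}\bigr)^{1/(k(k-1))}.
\]
\end{lemma}

In the next result we have discarded the proper prime powers, whose contribution is negligible.

\begin{lemma}[{\cite[Corollary 1.9]{ST}}]\label{BV}
There is $A=A(d)$ such that, if $\Pi$ is the product of the primes up to $(\log Z)^A$, then
\[
\sum_{y\le Z^{2/9}}\max_{(a,y)=1}\sup_Q\Biggl|\sum_{\substack{p\le Z\\p\equiv a\mmod y}}e(Q(p))\log p-\frac{y\Pi}{\varphi(y\Pi)}\sum_{\substack{n\le Z,\ (n,\Pi)=1\\n\equiv a\mmod y}}e(Q(n))\Biggr|\ll\frac Z{(\log Z)^2}.
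\]
The supremum is over real polynomials of degree at most $d$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 9.2]{CC}}]\label{CCBohr}
For $K\in\N$ and $\rho>0$ there is $\fb(K,\rho)>0$ such that, if $D\in\N$ and $Z$ is large in terms of $D,K,\rho$, then
\[
\sum_{\substack{p\le Z,\ p\equiv r_D\mmod D\\\|h(p)\bbet\|<\rho}}\log p\ge\frac{\fb(K,\rho)Z}{\varphi(D)}\qquad(\bbet\in\R^K).
\]
\end{lemma}

In \cite{CC} the values $h(p)$ are divided by a common divisor depending on $D$. We have absorbed it into $\bbet$. We also need a dense model lemma and an arithmetic regularity lemma.

\begin{lemma}[{\cite[Theorem 5.1]{Pre17}}]\label{model}
Let $0\le f\le\nu$ be supported on $[N]$, and suppose that $\|\hat\nu-\hat1_{[N]}\|_\infty\le\eta N$, where $0<\eta<1/2$. Then there is $f':[N]\to[0,1]$ with $\|\hat f-\hat f'\|_\infty\ll(\log(1/\eta))^{-3/2}N$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 8.2]{CC}}]\label{reg}
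Given $r\in\N$, $\sigma>0$ and a positive increasing function $\cF$, there is $K_0$ with the following property. For any $f_1,\ldots,f_r:[N]\to[0,1]$ there are $K\le K_0$, $\btet\in\R^K$, functions $f_k^*:[N]\to[0,1]$ and $K$-Lipschitz functions $F_k:\T^K\to[0,1]$ such that
\[
\sum_{n\le N}|f_k^*(n)-F_k(n\btet)|\le\sigma N,\qquad\|\hat f_k-\hat f_k^*\|_\infty\le N/\cF(K)\qquad(1\le k\le r).
\]
\end{lemma}

\subsection{Shifted primes with a smooth divisor}

Given $J\in\N$, put $R=X^{1/(5J)}$, and let $\cY$ be the set of products of $J$ distinct primes from $(R^{1/2},R]$. Then $\cY\subseteq(X^{1/10},X^{1/5}]$. Define
\[
\cN=\{x\in\Z\cap[X^{1/2},X]:\ y\mid ux-v\text{ for some }y\in\cY\}.
\]

\begin{thm}\label{thmMean}
There are positive integers $S=O(td)$ and $J$, independent of $X$, such that
\[
\int_\T\Bigl|\sum_{x\in\cN}e(\alpha h(x))\Bigr|^{2S}\dd\alpha\ll X^{2S-d}.
\]
\end{thm}

We fix such $S$ and $J$, and choose $C$ so large that $s\ge2S+6d+1$.

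\begin{thm}\label{thmBohr}
For $K\in\N$ and $0<\rho<1/2$ there is $\fb^*(K,\rho)\in(0,1)$ such that the following holds. If $D\in\N$ and $X$ is large in terms of $D,K,\rho$, then for all $\bbet\in\R^K$ the set
\[
\cB(\bbet,\rho)=\{p\in\cN:\ p\le\rho X,\ p\equiv r_D\mmod D,\ \|h(p)\bbet\|<\rho\}
\]
satisfies $\dens(\cB(\bbet,\rho))\ge\fb^*(K,\rho)/\varphi(D)$.
\end{thm}

\begin{thm}\label{thmCleave}
Let $r\in\N$. For each $\delta\in(0,1]$ there is $\tau(\delta)>0$ such that the following holds for large $X$. If $\cP\cap\cN=\cC_1\cup\cdots\cup\cC_r$, then there is $k\in[r]$ such that
\begin{itemize}
\item[(i)] $\dens(\cC_k)\ge\tau(\delta)$, and
\item[(ii)] if $\dens(\cC_k)\ge\delta$, then \eqref{main} has at least $\tau(\delta)X^{s-d}L^{-s}$ solutions in $\cC_k^s$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmCount} given Theorems \ref{thmMean} and \ref{thmCleave}]
Restrict the colouring to $\cP\cap\cN$. Put $\delta_0=1$ and $\delta_{i+1}=\min\{\tau(\delta_i),\delta_i/2\}$. One of the $r+1$ intervals $[\delta_{i+1},\delta_i)$, $0\le i\le r$, contains none of the numbers $\dens(\cC_k)$. Apply Theorem \ref{thmCleave} with this $\delta_i$. The class that it provides has density at least $\delta_{i+1}$, and hence at least $\delta_i$. It therefore contains at least $\delta_{r+1}X^{s-d}L^{-s}$ solutions. By H\"older's inequality and Theorem \ref{thmMean}, the number of solutions in $\cN^s$ with two equal coordinates is
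\[
\ll X\int_\T\Bigl|\sum_{x\in\cN}e(\alpha h(x))\Bigr|^{s-2}\dd\alpha\ll X^{s-d-1}.\qedhere
\]
\end{proof}

\section{Linearisation, Fourier decay and restriction}\label{secW}

\subsection{The \texorpdfstring{$W$}{W}-trick}

Let $w>h_0$ and $E$ be large integers, and put $D=\prod_{p\le w}p^E$. We take $X$ large in terms of $D$, and implied constants do not depend on $D$ unless this is indicated.

Let $\lambda$ be the greatest common divisor of the non-constant coefficients of the polynomial $h(r_D+Dz)$. Then $D\mid\lambda\mid h_0D^d$, so the primes dividing $\lambda$ are those up to $w$. Substituting $z=(z_p-r_D)/D\in\Z_p$ for each $p\le w$ shows that $\lambda\mid h(r_D)$.

A \emph{cell} is a reduced residue class $x_0+W\Z$ such that the primes dividing $W$ are those up to $w$, and
\[
g(z)=\frac{h(x_0+Wz)-h(x_0)}\lambda
\]
is a primitive integer polynomial. One example is the \emph{root cell} $r_D+D\Z$.

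Call an integer $x_0$ \emph{regular} if $(x_0,D)=1$ and $2\ord_ph'(x_0)<E$ for all $p\le w$. In this case put $W=\lambda/(h'(x_0),\lambda)$, so that $\ord_pW>\ord_ph'(x_0)$ for $p\le w$. By Taylor's theorem $g$ has integer coefficients, and modulo each $p\le w$ it is a non-zero constant times $z$. No prime $p>w$ divides its leading coefficient. Hence $x_0+W\Z$ is a cell, which we call \emph{regular}. All of its elements are regular and give the same $W$, so the regular cells partition the regular integers. Since $h'$ has finitely many zeros in each $\Z_p$, the proportion of reduced classes modulo $D$ that are not regular tends to zero as $E\to\infty$ with $w$ fixed.

\subsection{The weight function}

Put $n(x)=\lceil h(x)/\lambda\rceil$ and $N=n(X)$. The difference $h(x)-\lambda n(x)$ is constant on each cell, and is zero on the root cell. To a cell we attach the function
\[
\nu(n)=\frac{\varphi(W)}\lambda\sum_{\substack{X^{1/2}\le p\le X,\ n(p)=n\\p\equiv x_0\mmod W}}h'(p)\log p,
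\]
which is supported on $[N]$. The sum has at most one term, so
\begin{equation}\label{sup}
\|\nu\|_\infty\ll_DX^{d-1}L.
\end{equation}
If $\cC\subseteq\cP\cap\cN$ lies in the cell, we write $\nu_\cC$ for the restriction of $\nu$ to $n(\cC)$. For fixed $\eta>0$ we have
\begin{equation}\label{mass}
\dens(\cC)\ge\eta/\varphi(W)\quad\Longrightarrow\quad\sum_n\nu_\cC(n)\ge(\eta/3)^dN.
\end{equation}
Indeed, the primes in $\cC$ exceeding $\eta X/3$ contribute at least $\eta/(2\varphi(W))$ to $\dens(\cC)$, and they satisfy $h'(p)\ge h_0(\eta X/3)^{d-1}$.

\begin{lemma}\label{arcs}
For each $A\ge1$ there is $B\ge1$ with the following property. Let $\fM$ be the set of $\alpha=a/q+\beta$ with $(a,q)=1$, $q\le L^B$ and $|\beta|\le L^B/N$. Then $|\hat\nu(\alpha)|\le NL^{-A}$ for $\alpha\notin\fM$, and
\[
\hat\nu(\alpha)=\fs(q,a)\int_0^Ne(\beta y)\dd y+O\bigl(N\exp(-L^{1/3})\bigr)\qquad(\alpha\in\fM).
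\]
Here $\fs(1,a)=1$ and $\fs(q,a)\ll q^{-1/(2d)}$. If the cell is regular, then $\fs(q,a)=0$ for $1<q\le w$.
\end{lemma}

\begin{proof}
On the cell, $\alpha n(x)$ is a polynomial with leading coefficient $h_0\alpha/\lambda$. Hua's estimate for Weyl sums over primes (\cite[Theorem 10]{Hua}, in the form \cite[Lemma 4.2]{CC}) gives $|\hat\nu(\alpha)|\le NL^{-A}$ unless $\|q'h_0\alpha/\lambda\|\le L^{B'}X^{-d}$ for some $q'\le L^{B'}$, where $B'=B'(A,d)$. In the latter case $\alpha\in\fM$, with $B=B'+1$. On $\fM$, split the primes into classes modulo $Wq$. The Siegel--Walfisz theorem and partial summation give the stated formula with
\[
\fs(q,a)=\frac{\varphi(W)}{\varphi(Wq)}\sum_{\substack{z\bmod q\\(x_0+Wz,q)=1}}e\Bigl(\frac{a(n(x_0)+g(z))}q\Bigr).
\]

Remove the coprimality condition by M\"obius inversion. A divisor $j$ of $q$ contributes only if $(j,W)=1$, and then it restricts $z$ to a progression $z_0+jz'$ with $q/j$ terms. As $g$ is primitive, the greatest common divisor of the non-constant coefficients of $g(z_0+jz')$ divides $j^d$. By the standard bound for complete sums \cite[Theorem 7.1]{Vau}, the sum over the progression is $\ll q^\eps(q/j)(q/j^d)^{-1/d}=q^{1-1/d+\eps}$. Since $\varphi(Wq)\ge\varphi(W)\varphi(q)$, the bound for $\fs(q,a)$ follows.

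Finally, suppose that the cell is regular and that some $p\le w$ divides $q$. Factorise the sum by the Chinese remainder theorem. The coprimality condition is vacuous at $p$, and $g$ permutes the residues modulo each power of $p$ by Hensel's lemma. So the factor at $p$ vanishes.
\end{proof}

On the arc with $q=1$ we have $\hat1_{[N]}(\alpha)=\int_0^Ne(\beta y)\dd y+o(N)$, and elsewhere $\hat1_{[N]}(\alpha)=o(N)$. For a regular cell, Lemma \ref{arcs} therefore gives the Fourier decay estimate
\begin{equation}\label{decay}
\|\hat\nu-\hat1_{[N]}\|_\infty\ll w^{-1/(2d)}N.
\end{equation}

\begin{lemma}[Restriction]\label{restr}
If $\cC\subseteq\cP\cap\cN$ lies in a cell, then $\int_\T|\hat\nu_\cC|^{s-1}\dd\alpha\ll N^{s-2}$.
\end{lemma}

\begin{proof}
We have $|\hat\nu_\cC|\le\hat\nu(0)\ll N$, so it is enough to treat the exponent $2S+6d$. By orthogonality,
\[
\int_\T|\hat\nu_\cC|^{2S+6d}\dd\alpha\le\int_\T|\hat\nu|^{6d}|\hat\nu_\cC|^{2S}\dd\alpha.
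\]
Apply Lemma \ref{arcs} with $A=S$. Then $\int_\fM|\hat\nu|^{6d}\dd\alpha\ll N^{6d-1}\sum_qq^{-2}$, so $\fM$ contributes $O(N^{2S+6d-1})$. By \eqref{sup}, orthogonality and Theorem \ref{thmMean}, we have $\int_\T|\hat\nu_\cC|^{2S}\dd\alpha\ll_DN^{2S-1}L^{2S}$. Hence the complement of $\fM$ contributes $o(N^{2S+6d-1})$.
\end{proof}

\section{The transference principle}\label{secTr}

Relabel the variables so that $a_1+\cdots+a_j=0$, where $2\le j\le s$, and define
\[
\Phi(f;g)=\sum_{a_1n_1+\cdots+a_sn_s=0}f(n_1)\cdots f(n_j)\,g(n_{j+1})\cdots g(n_s).
\]
Let $f$ and $g$ be of the form $\nu_\cC$, for possibly different cells, and let $f^*:[N]\to[0,1]$. Then
\begin{equation}\label{control}
|\Phi(f;g)-\Phi(f^*;g)|\le C_1\|\hat f-\hat f^*\|_\infty N^{s-2},
\end{equation}
where $C_1$ depends only on the equation. To see this, replace the copies of $f$ by $f^*$ one at a time, and write each difference as an integral over $\T$. Bound the factor $\hat f-\hat f^*$ by its supremum. To the other $s-1$ factors apply H\"older's inequality, followed by Lemma \ref{restr} or Parseval's identity.

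\begin{proof}[Proof of Theorem \ref{thmCleave} given Theorems \ref{thmMean} and \ref{thmBohr}]
We first choose the parameters. Put $\delta'=(\delta/9)^d/2$. By the Roth--Varnavides theorem (see \cite{FGR}), or by Cauchy--Schwarz if $j=2$, there is $\sigma\in(0,1)$ such that
\begin{equation}\label{roth}
\sum_{a_1n_1+\cdots+a_jn_j=0}f^*(n_1)\cdots f^*(n_j)\ge10\sigma N^{j-1}
\end{equation}
for every $f^*:[N]\to[0,1]$ with sum at least $\delta'N$. For $K\in\N$ put
\[
\rho_K=\frac\sigma{2K^2\sum_i|a_i|},\qquad\fb_K=\fb^*(K+1,\rho_K),\qquad\kappa_K=5\sigma\Bigl(\frac{\fb_K}{3r}\Bigr)^{ds}.
\]
Choose an increasing function $\cF$ with $2/\cF(K)\le\min\{\delta',\kappa_K/(2C_1)\}$, and let $K_0$ be given by Lemma \ref{reg}. None of these choices depends on $D$. Now take $w$ so large that \eqref{decay} and Lemma \ref{model} give dense models with error at most $N/\cF(K_0)$. Finally, take $E$ so large that at most a proportion $\delta/2$ of the reduced classes modulo $D$ are not regular.

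Call a colour $k$ \emph{heavy} if $\dens(\cC_k)\ge\delta$. The regular primes of a heavy colour have density at least $\delta/3$, and the sum of $1/\varphi(W)$ over the regular cells is at most $1$. So $\cC_k$ meets some regular cell in a set $\cC_k'$ with $\dens(\cC_k')\ge\delta/(3\varphi(W))$. By \eqref{mass}, the function $f_k=\nu_{\cC_k'}$ has sum at least $2\delta'N$. Apply Lemma \ref{reg} to the dense models of these functions, using the zero function for the other colours. We obtain $K\le K_0$, $\btet$, $F_k$ and $f_k^*$ such that
\begin{equation}\label{close}
\|\hat f_k-\hat f_k^*\|_\infty\le2N/\cF(K)\qquad(k\text{ heavy}).
\end{equation}
In particular \eqref{roth} holds for these $f_k^*$.

Let $\bbet=(1,\btet)/(a_1\lambda)\in\R^{K+1}$ and $\cB=\cB(\bbet,\rho_K)$. This set lies in the root cell. By Theorem \ref{thmBohr} there is $k$ with $\dens(\cB\cap\cC_k)\ge\fb_K/(r\varphi(D))$. As $K\le K_0$, this gives (i). Put $g=\nu_{\cB\cap\cC_k}$. By \eqref{mass}, its sum is at least $(\fb_K/(3r))^dN$.

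Suppose now that $k$ is heavy, and let $n_{j+1},\ldots,n_s$ lie in the support of $g$. Each $n_i$ has the form $h(p)/\lambda$ with $p\in\cB$. Hence $0<n_i\le2\rho_KN$ and $\|n_i\btet/a_1\|<\rho_K$. Also $\|n_i/a_1\|<1/|a_1|$, so $a_1\mid n_i$. Thus $m=-\sum_{i>j}a_in_i/a_1$ is an integer with $|m|\le\sigma N$ and $\|m\btet\|\le\sigma/K^2$. It follows that
\[
\sum_{n\in\Z}|f_k^*(n+m)-f_k^*(n)|\le5\sigma N.
\]
Here $2\sigma N$ accounts for the ends of $[N]$, another $2\sigma N$ for the passage to $F_k$, and $\sigma N$ for the variation of $F_k$. Together with \eqref{roth}, this gives
\[
\sum_{a_1n_1+\cdots+a_jn_j=0}f_k^*(n_1+m)f_k^*(n_2)\cdots f_k^*(n_j)\ge5\sigma N^{j-1}.
\]
Summing over $n_{j+1},\ldots,n_s$, we find that $\Phi(f_k^*;g)\ge\kappa_KN^{s-1}$. By \eqref{control} and \eqref{close},
\[
\Phi(f_k;g)\ge\tfrac12\kappa_KN^{s-1}.
\]
Each tuple counted here is $(n(x_1),\ldots,n(x_s))$ for some $\bx\in\cC_k^s$, with $x_1,\ldots,x_j$ in one cell and the other coordinates in the root cell. As $a_1+\cdots+a_j=0$, we have $\sum a_ih(x_i)=\lambda\sum a_in(x_i)=0$. By \eqref{sup}, the number of such $\bx$ is $\gg_D\kappa_KX^{s-d}L^{-s}$. This proves (ii).
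\end{proof}

\section{Exponential sums on a fibre}\label{secFib}

We now begin the proof of Theorem \ref{thmMean}. This section adapts \cite[\S3]{CD} to several monomials. A phase with several monomials can have stationary points at units, so we treat $3t$ variables at once and ensure that most of them avoid these points.

Write $\gamma(x)=(x^{k_1},\ldots,x^{k_t})$ and $\Sigma=k_1+\cdots+k_t\le td$. For $\bx\in\N^{3t}$ put $\gamma(\bx)=\sum_i\gamma(x_i)$, and let $\cD(\bx)$ be the product of all $t\times t$ minors of the matrix $(x_i^{k_l})$. By Descartes' rule of signs, $\cD(\bx)\ne0$ if the $x_i$ are distinct.

Throughout this section $P\ge1$, and $\ell$ is a positive integer with $32\ell^2\le d$. The integer $m\le P^{\ell/d}$ is squarefree, and its prime factors exceed $d$. Note that $m^{2\ell}\le P^{1/16}$. Put
\[
\vartheta=\frac t{512\ell^2},\qquad\cX_m=\{\bx\in[P]^{3t}:(\cD(\bx),m)=1\},\qquad\Gamma_m=\prod_{l\le t}(m^{-k_l}\Z/\Z).
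\]
Thus $\Gamma_m$ is a subgroup of $\T^t$ of order $m^\Sigma$. For $\ba\in\Gamma_m$ define
\[
\Psi(\ba)=P^{-3t}\sum_{\bx\in\cX_m}e(\ba\cdot\gamma(\bx)).
\]

\begin{lemma}\label{gram}
If $\ba\in\Gamma_m$ and $m\ba\ne0$, then $\Psi(\ba)\ll P^{-2\vartheta}$. Moreover $\sum_{m\ba=0}|\Psi(\ba)|^2\ll P^\eps$.
\end{lemma}

\begin{proof}
Let $m\ba\ne0$, and let $q$ be the order of $\ba$. Then $q\mid m^d$, and $q$ is not squarefree. Write $\ba\cdot\gamma(x)=g(x)/q$, where $g(x)=\sum_lb_lx^{k_l}$ and $(b_1,\ldots,b_t,q)=1$. Put $e_p=\ord_pq$ and $g_j=g^{(j)}/j!$. We claim that
\begin{equation}\label{few}
\#\{i:p\mid g_j(x_i)\}<t\qquad(\bx\in\cX_m,\ 1\le j\le e_p).
\end{equation}
Choose $l$ with $p\nmid b_l$. As $b_l/q\in m^{-k_l}\Z$, we have $k_l\ge e_p\ge j$. Since $p>d$, the polynomial $x^jg_j(x)=\sum_lb_l\binom{k_l}jx^{k_l}$ is therefore non-zero modulo $p$. If it vanished at $t$ of the $x_i$, then $p$ would divide the corresponding minor. This proves \eqref{few}.

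Membership of $\cX_m$ depends only on the class of $\bx$ modulo $m$. The sum over one class $(\zeta_1,\ldots,\zeta_{3t})$ is the product of the sums
\[
T_i=\sum_{\substack{x\le P\\x\equiv\zeta_i\mmod m}}e(g(x)/q),
\]
each of which is $O(P/m)$. For the first assertion it therefore suffices to show that
\begin{equation}\label{Ti}
T_i\ll(P/m)P^{-1/(256\ell^2)}\quad\text{for at least $t$ indices }i.
\end{equation}

Suppose first that $q\le P^{1/2}$. Choose $p$ with $p^2\mid q$, and let $q'$ be the least common multiple of $q$ and $m$. By \eqref{few}, more than $2t$ indices satisfy $p\nmid g'(\zeta_i)$. For these, the shift $x\mapsto x+q'/p$ preserves the class of $x$ modulo $m$ and multiplies the summand by a fixed non-trivial $p$th root of unity. So the sum over any interval of length $q'$ vanishes, and $|T_i|\le q'/m\le P^{1/2}$. This gives \eqref{Ti}.

Now suppose that $q>P^{1/2}$. Let $Q_i$ be the product of the $p^{e_p}$ for which $e_p\ge2\ell$ and $p\mid g_{2\ell}(\zeta_i)$. By \eqref{few} we have $\prod_iQ_i\le q^t$, so at least $t$ indices satisfy $Q_i\le q^{1/2}$. Fix such an index, and put
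\[
n=\prod_{p\mid m}p^{1+\lfloor e_p/(4\ell)\rfloor}.
\]
Then $m\mid n$, $q\mid n^{4\ell}$ and $n\le mq^{1/(4\ell)}\le P^{1/2}$. Split $T_i$ into progressions $x=x_0+nz$, $1\le z\le Z$, where $Z\asymp P/n$. On each of them the phase is, modulo $1$, a polynomial in $z$ of degree less than $4\ell$. The coefficient of $z^{2\ell}$ is $g_{2\ell}(x_0)n^{2\ell}/q$. Let $q_*$ be its denominator in lowest terms. For all $p\mid m$ we have $\ord_pq_*\le e_p/2$, and if $p\nmid Q_i$ then $\ord_pq_*\ge e_p/2-2\ell$. Hence
\[
P^{1/16}\le q^{1/4}m^{-2\ell}\le q_*\le q^{1/2}\le P^{\ell/2}.
\]
Thus $q_*^{-1}+Z^{-1}+q_*Z^{-2\ell}\ll P^{-1/16}$. Lemma \ref{weyl}, with $k=4\ell$ and $j=2\ell$, now gives \eqref{Ti}.

By orthogonality, the sum in the second assertion is $m^tP^{-6t}$ times the number of $\bx,\bx'\in\cX_m$ with $\gamma(\bx)\equiv\gamma(\bx')\mmod m$. Fix all of the variables except $x_1,\ldots,x_t$. For each $p\mid m$ the Jacobian $\det(k_lx_i^{k_l-1})_{i,l\le t}$ is a unit modulo $p$. By B\'ezout's theorem there are at most $d^t$ possibilities for $(x_1,\ldots,x_t)$ modulo $p$. So there are $O(P^\eps(P/m)^t)$ possibilities in all, and the assertion follows.
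\end{proof}

\begin{lemma}\label{fibre}
Let $H(\balp)=\sum_{\bx\in\cX}e(\balp\cdot\gamma(\bx))$, where $\cX$ is any subset of $\cX_m$. If $C_2$ is large in terms of $d$, then
\[
\sum_{\substack{\ba\in\Gamma_m\\|H(\balp+\ba)|\ge C_2P^{3t-\vartheta}}}|H(\balp+\ba)|^4\ll P^{12t+\eps}\qquad(\balp\in\T^t).
\]
\end{lemma}

\begin{proof}
Let $\cS$ be the set of $\ba\in\Gamma_m$ with $|H(\balp+\ba)|\ge\eta P^{3t}$. For suitable complex numbers $\omega_\ba$ of modulus one,
\[
\eta|\cS|P^{3t}\le\sum_{\bx\in\cX_m}\Bigl|\sum_{\ba\in\cS}\omega_\ba e(\ba\cdot\gamma(\bx))\Bigr|.
\]
By Cauchy--Schwarz and Lemma \ref{gram},
\[
\eta^2|\cS|^2\le\sum_{\ba,\ba'\in\cS}|\Psi(\ba-\ba')|\ll|\cS|^2P^{-2\vartheta}+|\cS|^{3/2}P^\eps.
\]
If $\eta\ge C_2P^{-\vartheta}$, the first term on the right is absorbed by the left side, and so $|\cS|\ll\eta^{-4}P^{2\eps}$. Now sum over dyadic values of $\eta$.
\end{proof}

\section{Mean values over smooth numbers}\label{secSys}

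In this section $R\ge1$ is arbitrary. Let $\cA(P,R)$ be the set of squarefree integers in $[P]$ whose prime factors all lie in $(d,R]$, and put
\[
f(\balp;P)=\sum_{y\in\cA(P,R)}e(\balp\cdot\gamma(y)),\qquad U_n(P)=\int_{\T^t}|f(\balp;P)|^{2n}\dd\balp.
\]
For an integer $n\ge td$ and a real number $\Delta\ge0$, call $(n,\Delta)$ \emph{admissible} if there is $B\ge0$ such that
\[
U_n(P)\ll R^BP^{2n-\Sigma+\Delta+\eps}\qquad(P,R\ge1).
\]
The pair $(td,td)$ is trivially admissible, and increasing $n$ or $\Delta$ preserves admissibility. In the next lemma, the singular solutions are treated as in \cite{Woo}.

\begin{lemma}\label{step}
Let $(n,\Delta)$ be admissible, and let $\ell\in\N$ satisfy $256\ell^3\le d$. Then $(n+7t,\Delta')$ is admissible, where
\[
\Delta'=\Delta-\min\Bigl\{\frac{\Delta\ell}d,\ \frac t{256\ell^2}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Put $n_1=n+t$, $n'=n+7t$, $U=U_{n'}(P)$, $f(\balp)=f(\balp;P)$ and $M=P^{\ell/d}/R$. Call a quantity \emph{acceptable} if it is $\ll R^{B'}P^{2n'-\Sigma+\Delta'+\eps}$ for some fixed $B'$. If $M<1$ then $P\le R^d$, and $U$ is trivially acceptable. We therefore assume that $M\ge1$.

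The integral $U$ counts solutions in $\cA(P,R)$ of a system with $n'$ variables on each side. Divide each side into two blocks of $3t$ variables and $n_1$ \emph{free} variables. By H\"older's inequality, the number of solutions in which some block has a repeated entry is
\[
\ll\int_{\T^t}|f(2\balp)||f(\balp)|^{2n'-2}\dd\balp\le U^{1-1/(2n')}.
\]
So their number is at most $U/2+O(1)$.

For the other solutions, the product $\cD$ of the four values $\cD(\bx)$ is a non-zero integer of size $P^{O(1)}$. Call $y\in\cA(P,R)$ \emph{exceptional} if $y/(y,\cD)\le M$. Given the blocks, there are $O(MP^\eps)$ exceptional $y$. Hence the number of solutions in which the first $t$ free variables on each side are all exceptional is $\ll P^{12t+\eps}M^{2t}U_n(P)$. This is acceptable, since $M\le P^{1/2}$ and $\Delta'\ge\Delta-t$.

In every remaining solution some free variable $y$ is not exceptional. The integer $y/(y,\cD)$ is then coprime to $\cD$ and has a divisor $m\in(M,MR]$. Let $f_m$ be the part of the sum $f$ in which $m\mid y$, and let $H_m$ be the sum of Lemma \ref{fibre} with $\cX=\cX_m\cap\cA(P,R)^{3t}$. We conclude that, up to an acceptable error,
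\begin{equation}\label{split}
U\le C_3\sum_m\int_{\T^t}|H_m|^4|f_m||f|^{2n_1-1}\dd\balp.
\end{equation}
Here $m$ runs over the elements of $\cA(MR,R)$ exceeding $M$, and $C_3$ depends only on $n'$. For each $m$ we divide $\T^t$ into three parts.

The first part is where $|f_m|\le|f|/(2C_3MR)$. By orthogonality $\int|H_m|^4|f|^{2n_1}\le U$, so these parts contribute at most $U/2$ to the right side of \eqref{split}.

The second part is where $|H_m|<C_2P^{3t-\vartheta}$. By orthogonality $\int|f_m|^{2n_1}\le U_{n_1}(P)$. So, by H\"older's inequality, these parts contribute
\[
\ll MR\,P^{12t-4\vartheta}U_{n_1}(P)=P^{12t+\ell/d-4\vartheta}U_{n_1}(P).
\]
This is acceptable, because $4\vartheta-\ell/d\ge t/(256\ell^2)$.

On the rest of $\T^t$ we have $|f|\ll MR|f_m|$ and $|H_m|\ge C_2P^{3t-\vartheta}$. The function $f_m$ is invariant under translation by $\Gamma_m$. Averaging over these translations and using Lemma \ref{fibre}, we obtain
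\[
\int_{|H_m|\ge C_2P^{3t-\vartheta}}|H_m|^4|f_m|^{2n_1}\dd\balp\ll\frac{P^{12t+\eps}}{m^\Sigma}\int_{\T^t}|f_m|^{2n_1}\dd\balp\le\frac{P^{12t+\eps}}{M^\Sigma}U_{n_1}(P/M).
\]
So these parts contribute
\[
\ll(MR)^{2n_1}P^{12t+\eps}M^{-\Sigma}R^B(P/M)^{2n_1-\Sigma+\Delta}=R^{2n_1+B}P^{2n'-\Sigma+\Delta+\eps}M^{-\Delta}.
\]
As $M^{-\Delta}=R^\Delta P^{-\Delta\ell/d}$, this too is acceptable.
\end{proof}

\begin{prop}\label{system}
There is $n_0=O(td)$ such that $(n_0,d^{-3})$ is admissible.
\end{prop}

\begin{proof}
Put $\Delta_i=2^{-i}td$. To pass from $\Delta_{i-1}$ to $\Delta_i$, apply Lemma \ref{step} repeatedly with
\[
\ell=\ell_i=\min\{i^2,\lfloor(d/256)^{1/3}\rfloor\}.
\]
As long as $\Delta\ge\Delta_i$, each step lowers $\Delta$ by at least $\min\{\Delta_i\ell_i/d,\,t/(256\ell_i^2)\}$. So at most $1+d/\ell_i+256\ell_i^22^{-i}d$ steps are needed. We have $\Delta_i\le d^{-3}$ when $i=\lceil5\log_2d\rceil$. The total number of steps is therefore at most an absolute constant times
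\[
d^{2/3}\log d+d\sum_{i\ge1}(i^{-2}+i^42^{-i}),
\]
which is $O(d)$. Each step adds $7t$ to $n$.
\end{proof}

\section{From a smooth divisor to the whole variable}\label{secLift}

In this section and the next, $\ell=\lceil d/40\rceil$, so that $\ell\le d/20$ and $41\ell\ge d+\ell$.

\subsection{An interpolation lemma}

The identity behind the next lemma is of Hermite--Pad\'e type; compare Mahler \cite{Mah}. Green and Tao \cite[\S3]{GT} reach a similar conclusion by means of Waring's problem. For us it is essential that the number of integers $m_i$ does not grow with $d$.

\begin{lemma}\label{pade}
Let $M\ge1$, let $m_1<\cdots<m_{41}$ be integers in $[M,2M)$, and put
\[
V=\prod_{i<j}(m_j-m_i)^{2\ell}.
\]
Suppose that $\|\beta m_i^d\|\le\delta$ for all $i$, and that $\delta VM^\ell$ is sufficiently small in terms of $d$. Then $\|V\beta\|\le V\delta M^{-d}$.
\end{lemma}

\begin{proof}
For each $j$ with $0\le j\le d$, choose integers $0\le\ell_i\le\ell$ with $\sum_i\ell_i=d+\ell-j$. Let $E_j$ be the sum of the residues of
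\[
z^{d+\ell-1}\prod_i(z-m_i)^{-\ell_i}
\]
at its finite poles. Expanding at infinity, we see that $E_j$ is the coefficient of $T^j$ in $\prod_i(1-m_iT)^{-\ell_i}$. So $E_j$ is an integer, with $E_0=1$ and $M^j\le E_j\ll M^j$.

The residue at $m_i$ involves only Taylor coefficients at $m_i$ of order less than $\ell$. Those of $z^{d+\ell-1}$ are $m_i^d$ times integers of size $O(M^{\ell-1})$. Those of $\prod_{i'\ne i}(z-m_{i'})^{-\ell_{i'}}$ are $O(1)$ and lie in $V^{-1}\Z$. Hence $VE_j=\sum_iA_im_i^d$ for some integers $A_i\ll VM^{\ell-1}$. Consequently
\[
\|V\beta E_j\|\le\delta'\quad(0\le j\le d),\qquad\text{for some }\delta'\ll\delta VM^{\ell-1}.
\]

Let $\beta'\equiv V\beta\mmod1$ with $|\beta'|\le1/2$. Then $|\beta'|E_0\le\delta'$. If $|\beta'|E_j\le\delta'$ for some $j<d$, then $|\beta'|E_{j+1}\ll M\delta'$. By hypothesis this forces $|\beta'|E_{j+1}<1/2$, so that $|\beta'|E_{j+1}=\|\beta'E_{j+1}\|\le\delta'$. By induction $|\beta'|E_d\le\delta'$, and therefore $|\beta'|m_1^d<1/2$. Hence $|\beta'|m_1^d=\|V\beta m_1^d\|\le V\delta$.
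\end{proof}

\subsection{Large values}

Let $n_0$ be as in Proposition \ref{system}, and let $B$ be the corresponding exponent of $R$. With $c_1,\ldots,c_t$ as in \eqref{sparse}, define
\[
G(\alpha;M,Y)=\sum_{M\le m<2M}f(\alpha c_1m^{k_1},\ldots,\alpha c_tm^{k_t};Y).
\]

\begin{lemma}\label{large}
Let $Y$ be large, and let $M$ be an integer with $Y\le M\le Y^{10}$. Then for $0<\eta\le1$,
\[
\meas\{\alpha\in\T:|G(\alpha;M,Y)|\ge\eta MY\}\ll R^{41B}Y^{42/d^3}\eta^{-41(2n_0+t)-4400d}(MY)^{-d}.
\]
\end{lemma}

\begin{proof}
If $\eta<Y^{-1/400}$ then $(MY)^d\le\eta^{-4400d}$, and there is nothing to prove. So let $\eta\ge Y^{-1/400}$.

Let $\Omega\subseteq\T$ be the set of last coordinates of points $\balp$ with $|f(\balp;Y)|\ge\eta Y/2$. Around each such point, $|f|\ge\eta Y/4$ on the box with half-sides $\eta Y^{-k_l}/(30t)$. Points whose last coordinates are $Y^{-d}$-separated give disjoint boxes. By Proposition \ref{system}, the set $\Omega$ is therefore covered by $A$ arcs of length $2Y^{-d}$, where
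\[
A\ll R^BY^{1/d^3+\eps}\eta^{-2n_0-t}.
\]

Suppose that $|G(\alpha;M,Y)|\ge\eta MY$. Then at least $\eta M/2$ integers $m\in[M,2M)$ satisfy $\alpha c_tm^d\in\Omega$. Cut $[M,2M)$ into at most $\eta M/200$ intervals of length at most $M_0=\lceil400/\eta\rceil$. The intervals containing at most $40$ of these integers account for at most $\eta M/5$ of them. So $\gg\eta^2M$ intervals contain at least $41$. Altogether there are at most $MM_0^{40}$ tuples $m_1<\cdots<m_{41}$ lying in a single interval. By averaging, the measure that we want is
\begin{equation}\label{tuples}
\ll\eta^{-42}\max_{m_1,\ldots,m_{41}}\meas\{\alpha:\alpha c_tm_i^d\in\Omega\text{ for all }i\},
\end{equation}
where the maximum is over such tuples.

Fix a tuple, and for each $i$ choose one of the $A$ arcs. If $\alpha c_tm_i^d$ and $\alpha'c_tm_i^d$ both lie in the $i$th chosen arc for every $i$, then $\|c_t(\alpha-\alpha')m_i^d\|\le2Y^{-d}$. In the notation of Lemma \ref{pade},
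\[
V\le M_0^{1640\ell}\ll\eta^{-82d}\le Y^{d/4},\qquad M^\ell\le Y^{d/2}.
\]
So the lemma applies, and gives $\|Vc_t(\alpha-\alpha')\|\le2V(MY)^{-d}$. Each choice of arcs thus confines $\alpha$ to a set of measure at most $4V(MY)^{-d}$. Hence \eqref{tuples} is $\ll A^{41}\eta^{-42-82d}(MY)^{-d}$, and the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thmMean}}

Put $S_1=21(2n_0+t)+2200d$ and $S=S_1+2d$, so that $S=O(td)$. Choose $J$ so large that $R=X^{1/(5J)}$ satisfies $R^{41B}\le X^{1/d^3}$. Write
\[
F(\alpha)=\sum_{x\le X}e(\alpha h(x)),\qquad F_\cN(\alpha)=\sum_{x\in\cN}e(\alpha h(x)).
\]

Each $x\in\cN$ has a factorisation $ux-v=my$ with $y\in\cY$. Let $M$ be the power of two with $M\le m<2M$, and put $Y_M=\min\{X^{1/5},2uX/M\}$. Then $y\in\cA(Y_M,R)$ and $Y_M>X^{1/10}$. Since $X^{3/10}\ll M\ll X^{9/10}$, we have $Y_M\le M\le Y_M^{10}$. By \eqref{sparse} and orthogonality,
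\[
\int_\T|F_\cN|^{2S_1}\dd\alpha\le\int_\T\Bigl|\sum_MG(\alpha;M,Y_M)\Bigr|^{2S_1}\dd\alpha,
\]
where $M$ runs over the $O(L)$ values that occur. We integrate the bound of Lemma \ref{large} against $\eta^{2S_1-1}\dd\eta$ and use $MY_M\ll X$. This gives
\begin{equation}\label{slack}
\int_\T|F_\cN|^{2S_1}\dd\alpha\ll L^{2S_1}R^{41B}X^{42/(5d^3)}X^{2S_1-d}\ll X^{2S_1-d+10/d^3}.
\end{equation}

It remains to remove the factor $X^{10/d^3}$. By orthogonality,
\[
\int_\T|F_\cN|^{2S}\dd\alpha\le\int_\T|F|^{4d}|F_\cN|^{2S_1}\dd\alpha.
\]
Let $\fM$ now be the set of $\alpha=a/q+\beta$ with $(a,q)=1$, $q\le X^{1/4}$ and $|\beta|\le X^{1/4-d}$. On $\fM$ we have the classical estimate
\[
F(\alpha)\ll Xq^{\eps-1/d}(1+X^d|\beta|)^{-1/d}+X^{1/2};
\]
see \cite[Theorems 7.1--7.3]{Vau}. Hence $\int_\fM|F|^{4d}\dd\alpha\ll X^{3d}$, and $\fM$ contributes $O(X^{2S-d})$. If $\alpha\notin\fM$, Dirichlet's theorem gives a reduced fraction $a/q$ with $|h_0\alpha-a/q|\le q^{-2}$ and $X^{1/5}<q\le X^{d-1/5}$. Then $F(\alpha)\ll X^{1-1/(5d^2)}$ by Lemma \ref{weyl}. As $4/(5d)>10/d^3$, the bound \eqref{slack} shows that these $\alpha$ also contribute $O(X^{2S-d})$. \qed

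\section{Prime polynomial Bohr sets}\label{secBohr}

It remains to prove Theorem \ref{thmBohr}. Put
\[
\varpi(x)=\#\{y\in\cY:y\mid ux-v\},\qquad\kappa=\sum_{y\in\cY}\frac1{\varphi(y)}.
\]
By Mertens' theorem, $\kappa\to(\log2)^J/J!$ as $X\to\infty$. Since $v\ne0$ and $X$ is large, each $y\in\cY$ is coprime to $uv$. So the condition $y\mid ux-v$ places $x$ in a reduced residue class modulo $y$. We will show that, when tested against the phases $\beta h(p)$, the weight $\varpi(p)$ behaves like the constant $\kappa$. We start with the corresponding statement over the integers.

\begin{lemma}\label{typeI}
There is $\eta=\eta(d,J)>0$ such that the following holds for large $X$. Let $Q(n)=\beta h(n)+an/q_0$, where $\beta\in\R$, $a\in\Z$ and $q_0\in[X^\eta]$. Then
\[
\sum_{y\in\cY}\Bigl|\sum_{n\le Z}\Bigl(1_{y\mid un-v}-\frac1y\Bigr)e(Q(n))\Bigr|\le X^{1-\eta}\qquad(Z\le X).
\]
\end{lemma}

\begin{proof}
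Let $\eta$ be small, and suppose that the bound fails. We claim that
\begin{equation}\label{major}
\|q\beta\|\le X^{O(\eta)-d}\quad\text{for some positive integer }q\le X^{O(\eta)}.
\end{equation}
We use the following consequence of Lemma \ref{weyl} and Dirichlet's theorem. If a Weyl sum of degree $d$ and length $Z'\in[X^{1/2},X]$ has modulus at least $Z'X^{-3\eta}$, then its leading coefficient $\alpha$ satisfies $\|q'\alpha\|\le X^{O(\eta)}Z'^{-d}$ for some $q'\le X^{O(\eta)}$.

If $|\sum_{n\le Z}e(Q(n))|\ge X^{1-2\eta}$, this gives \eqref{major} at once. Otherwise the terms $1/y$ are negligible. Some dyadic range $[M,2M)$ then contains at least $MX^{-2\eta}$ values $y\in\cY$ for which
\[
\Bigl|\sum_{n\le Z,\ y\mid un-v}e(Q(n))\Bigr|\ge X^{1-2\eta}/M.
\]
This is a Weyl sum with leading coefficient $h_0\beta y^d$. By the pigeonhole principle, there is one $q'\le X^{O(\eta)}$ such that
\[
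\|q'h_0\beta y^d\|\le X^{O(\eta)}(M/X)^d
\]
for at least $MX^{-O(\eta)}$ values $y\in[M,2M)$. Since $X^{1/10}\ll M\le X^{1/5}$, some $41$ of them lie in an interval of length $X^{O(\eta)}$. Lemma \ref{pade} applies to these with $V\le X^{O(\eta)}$, and gives \eqref{major}.

By \eqref{major}, the function $e(Q(n))$ is the product of a function of period $qq_0$ and a function of total variation at most $X^{O(\eta)}$ on $[1,X]$, both of modulus one. For small $\eta$ we have $qq_0<R^{1/2}$, so $qq_0$ is coprime to every $y\in\cY$. The partial sums of $1_{y\mid un-v}-1/y$ over a class modulo $qq_0$ are therefore $O(1)$. By partial summation, the sum in the lemma is at most $X^{1/5+O(\eta)}$. This is a contradiction.
\end{proof}

\begin{lemma}\label{equi}
Fix $D\in\N$ and $\rho\in(0,1)$. Uniformly in $\beta\in\R$ and $a\in\Z$,
\[
\sum_{p\le\rho X}(\varpi(p)-\kappa)\,e(\beta h(p)+ap/D)\log p=o(X).
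\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{BV} with $Z=\rho X$, to the moduli $y\in\cY$ and to the modulus $1$. Each $y$ is coprime to $\Pi$, so up to an error $o(X)$ our sum equals
\[
\frac\Pi{\varphi(\Pi)}\sum_{y\in\cY}\frac y{\varphi(y)}\sum_{\substack{n\le Z\\(n,\Pi)=1}}\Bigl(1_{y\mid un-v}-\frac1y\Bigr)e(\beta h(n)+an/D).
\]
Here $\Pi/\varphi(\Pi)\ll\log L$ and $y/\varphi(y)\ll1$.

Put $j=\lceil\log L\rceil$. We replace $1_{(n,\Pi)=1}$ by the sum of $\mu(q)$ over those $q\mid(n,\Pi)$ with fewer than $j$ prime factors. By the Bonferroni inequalities, the error is at most the number of $q\mid(n,\Pi)$ with exactly $j$ prime factors. All of these $q$ are $X^{o(1)}$. The total error in the double sum is therefore
\[
\ll X\sum_{y\in\cY}\frac1y\cdot\frac1{j!}\Bigl(\sum_{p\mid\Pi}\frac1p\Bigr)^j\ll XL^{-2},
\]
since $\sum_{p\mid\Pi}1/p\ll\log\log L$. For each of the remaining $q$, we detect the condition $q\mid n$ by additive characters and apply Lemma \ref{typeI} with $q_0=qD$. These terms contribute $O(X^{1-\eta+o(1)})$.
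\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBohr}]
Choose a smooth function $\chi:\T^K\to[0,1]$ which equals $1$ where $\|\cdot\|\le\rho/2$ and vanishes where $\|\cdot\|\ge\rho$. Expand $\chi$ in its Fourier series, which converges absolutely, and detect the class $r_D$ modulo $D$ by additive characters. Lemmas \ref{equi} and \ref{CCBohr} give, uniformly in $\bbet$,
\[
\sum_{\substack{p\le\rho X\\p\equiv r_D\mmod D}}\varpi(p)\chi(h(p)\bbet)\log p\ge\frac{\kappa\rho\,\fb(K,\rho/2)}{\varphi(D)}X-o(X).
\]
If $p\ne\xi$, then $up-v$ has at most $11J$ prime factors exceeding $R^{1/2}$, so $\varpi(p)\le2^{11J}$. In any case $\varpi(p)\le X^{1/5}$. So the primes below $X^{1/2}$ contribute $o(X)$, and every other prime that contributes lies in $\cB(\bbet,\rho)$. We may therefore take $\fb^*(K,\rho)$ to be $\rho\,\fb(K,\rho/2)$ times a small positive constant depending only on $J$.
\end{proof}

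\end{document}
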